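\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theo}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{Convention}[subsubsection]{Convention}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Lx}{L_{\mathrm{val},\times}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title[A short undecidability proof for $p$-adic fields]{A short proof of the undecidability of the asymptotic theory of $p$-adic fields with a cross-section}
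\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. Kartas proved that no algorithm decides whether an $\exists\forall$-sentence in the language of valued fields with a cross-section holds in almost all finite extensions of $\Q_p$. We deduce this directly from the halting problem, without using Hilbert's tenth problem or Pheidas' theorem on $p$-divisibility. A formula of Becker-Denef-Lipshitz reads the first $e$ digits of an integer in any totally ramified extension of degree $e$, and a single integer can then record the run of a machine.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Write $\Lx$ for the language of valued fields expanded by a cross-section (see \S\ref{languages}). In this language $\Q_p$, with the cross-section $n\mapsto p^n$, is decidable by Ax-Kochen \cite{AK} and Ershov \cite{Ershov}, whereas $\F_p(\!(t)\!)$ is undecidable. The second fact goes back to unpublished work of Ax. Becker-Denef-Lipshitz \cite{BDL} found an elementary proof, and Pheidas \cite{Pheid} showed that existential sentences with a constant for $t$ suffice.

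Derakhshan and Macintyre asked whether one can decide, in a suitable language, which sentences hold in all finite extensions of $\Q_p$ (see Problem 6.2 \cite{Der}). Kartas \cite{Kar} considered the \textit{asymptotic} theory of this class, which consists of the sentences that fail in at most finitely many of its members. He proved:

\begin{Main}[Kartas]\label{main}
Equip each finite extension of $\Q_p$ with an arbitrary cross-section. The asymptotic $\Lx$-theory of the resulting class is undecidable, and so is its $\exists\forall$-fragment.
\end{Main}

The proof in \cite{Kar}, which is the only one we know of, rests on Matiyasevich's theorem \cite{Mat} and on Pheidas' existential definition of multiplication in $(\N;0,1,+,\mid_p)$. It interprets finite fragments of this structure in the rings $\F_p[t]/(t^e)$, and these rings in totally ramified fields.

The purpose of this note is to give a proof which needs neither of those two results and neither family of intermediate structures. The only outside input is the halting problem. There are three steps:
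\begin{enumerate}
\item Define the first $e$ digits of $x\in\Oo_K$, uniformly for $K/\Q_p$ totally ramified of degree $e$ (Corollary \ref{digits}). This is linear algebra over $\F_p$.
\item Rewrite the halting of a machine as the statement that an orbit of a piecewise affine map $g:\N\to\N$ contains $0$ (Lemma \ref{collatz}).
\item Ask for an $x$ whose nonzero digits occupy a set of positions that contains the starting point, is closed under $g$ and avoids $0$, as far as the first $e$ digits can tell (Proposition \ref{totram}).
\end{enumerate}
As a by-product, the same sentences show that the $\exists\forall$-theory of \textit{all} finite extensions of $\Q_p$ is undecidable in $\Lx$, and that neither theory is recursively enumerable (Theorem \ref{mainagain}).

The ingredients have the following sources. From \cite{Kar} we keep the idea, credited there to Hrushovski, of imitating characteristic $p$ in highly ramified fields, and also the two syntactic devices of \S\ref{finite}. Step (1) adapts a formula of \cite{BDL} to mixed characteristic. Step (2) is due to Minsky \cite{Min61} and Conway \cite{Con}, and we include its proof. Step (3) uses the standard way of expressing non-reachability with one set quantifier. Our contribution is to combine these into a direct reduction.

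\section{Preliminaries}

\subsection{Decidability}
We take $0\in\N$. A \textit{register machine} has finitely many registers $R_j$, each holding a natural number, and a finite list of instructions $I_1,I_2,\dots$, each of one of the following types:
\begin{enumerate}
\item[(i)] Add $1$ to $R_j$ and go to $I_{i'}$.
\item[(ii)] If $R_j>0$, subtract $1$ from it and go to $I_{i'}$; otherwise go to $I_{i''}$.
\item[(iii)] Halt.
\end{enumerate}
It starts at $I_1$ with all registers equal to $0$. Register machines simulate Turing machines, so the unsolvability of the halting problem reads:

\begin{fact}[see Chapters 11 and 14 \cite{Min67}]\label{halting}
The set of register machines that never halt is not recursively enumerable.
\end{fact}

\subsection{Languages}\label{languages}
The language $\Lx$ has a field sort $\mathbf K$ and a residue field sort $\mathbf k$, both with $\{0,1,+,\cdot\}$, and a value sort $\mathbf\Gamma$ with $\{0,+,<,\infty\}$. It has symbols for the valuation $v$, the residue map and a cross-section $s$, that is, a homomorphism from the value group to $K^\times$ with $v\circ s=\mathrm{id}$.

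For $K/\Q_p$ finite, we identify the value group with $\Z$ and write $\Oo_K$ and $\fm$ for the valuation ring and its maximal ideal. Then $\pi=s(1)$ is a uniformizer and $s(n)=\pi^n$.

\begin{Convention}\label{one}
Until \S\ref{finite}, formulas may use a constant of sort $\mathbf\Gamma$ for $1\in\Z$. Thus $\pi$ is a term, and so is $am+b$ for fixed $a,b\in\N$ and a variable $m$ of sort $\mathbf\Gamma$.
\end{Convention}

\section{Digits in ramified fields}

\subsection{Motivation}
Becker-Denef-Lipshitz \cite{BDL} observed that the series in $\F_p(\!(t)\!)$ with constant term $0$ are exactly those of the form
\[
y_0^p-y_0+ty_1^p+\dots+t^{p-1}y_{p-1}^p
\]
(see the introduction of \cite{KarRes}, and compare Lemma 2 \cite{Kuh}). We prove the analogous statement modulo $\fm$ in a $p$-adic field, for elements of value greater than $-v(p)$.

\subsection{Computations modulo the maximal ideal}
Let $K/\Q_p$ be totally ramified of degree $e$, with any cross-section. Its residue field is $\F_p$ and $v(p)=e$. Every $x\in K$ has a unique expansion $x=\sum_{n\gg-\infty}x_n\pi^n$ with \textit{digits} $x_n\in\{0,\dots,p-1\}$. Put
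\[
B=p^{-1}\fm=\{z\in K: v(z)>-e\}.
\]
The group $B/\fm$ is killed by $p$. It is therefore an $\F_p$-vector space, with basis $1,\pi^{-1},\dots,\pi^{-(e-1)}$ and with the digits as coordinates.

\begin{lem}\label{key}
The class of $z\in B$ in $B/\fm$ lies in the span of $\pi^{-1},\dots,\pi^{-(e-1)}$ if and only if
\[
z\equiv y_0^p-y_0+\pi y_1^p+\dots+\pi^{p-1}y_{p-1}^p \pmod{\fm}
\]
for some $y_0,\dots,y_{p-1}\in K$ with $\pi^iy_i^p\in B$ for all $i$.
\end{lem}

\begin{proof}
Let $\Phi_0(y)=y^p-y$ and $\Phi_i(y)=\pi^iy^p$ for $0<i<p$. Each $\Phi_i$ maps the additive group $B_i=\{y\in K:\pi^iy^p\in B\}$ into $B$. For $y,y'\in B_i$, the mixed terms in the binomial expansion of $\pi^i(y+y')^p$ lie in $pB=\fm$. Hence $\Phi_i$ induces a homomorphism $B_i\to B/\fm$. We have to determine the sum $W$ of the images.

The group $B_i$ is generated by $\fm$, by $1$ and by the powers $\pi^{-j}$ with $j\geq1$ and $pj-i<e$. Our homomorphisms kill $\fm$ and $1$. Evaluating them on the remaining generators, we find that $W$ is spanned by
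\[
\pi^{-n}-\pi^{-n/p}\quad(0<n<e,\ p\mid n)
\qquad\text{and}\qquad
\pi^{-n}\quad(0<n<e,\ p\nmid n).
\]
These vectors lie in the span of $\pi^{-1},\dots,\pi^{-(e-1)}$. Conversely, induction on $n$ gives $\pi^{-n}\in W$ for $0<n<e$.
\end{proof}

\begin{cor}\label{digits}
There are existential formulas $\In(x,n)$ and $\Out(x,n)$, depending only on $p$, such that for all $x\in\Oo_K$ and $n\in\Z\cup\{\infty\}$:
\begin{align*}
K\models\In(x,n)&\iff 0\leq n<e\text{ and }x_n\neq0,\\
K\models\Out(x,n)&\iff 0\leq n<e\text{ and }x_n=0.
\end{align*}
\end{cor}

\begin{proof}
For $c\in\{0,\dots,p-1\}$, let $D_c(x,n)$ be the formula
\begin{multline*}
\exists w,y_0,\dots,y_{p-1}\ \Big[\,0\leq n<v(p)\ \land\ v(w)>0\ \land\ \bigwedge_{i=0}^{p-1}v(p\pi^iy_i^p)>0\\
\land\ x+s(n)y_0=s(n)\Big(c+w+\sum_{i=0}^{p-1}\pi^iy_i^p\Big)\Big].
\end{multline*}
If $0\leq n<e$, then $z=\pi^{-n}x-c$ lies in $B$, and its coordinate at the basis vector $1$ is $x_n-c$ modulo $p$. By Lemma \ref{key}, $D_c(x,n)$ says that this coordinate vanishes, i.e., that $x_n=c$. Take $\Out=D_0$ and $\In=D_1\lor\dots\lor D_{p-1}$.
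\end{proof}

\section{Iterations of piecewise affine maps}

\subsection{Collatz maps}
A \textit{Collatz map} is a function $g:\N\to\N$ given by an integer $d\geq1$ and numbers $a_r,b_r\in\N$ through the rule
\[
g(dm+r)=a_rm+b_r\qquad(m\in\N,\ 0\leq r<d).
\]
The \textit{orbit} of $N\in\N$ is the set $\{N,g(N),g(g(N)),\dots\}$.

\begin{lem}[Minsky, Conway]\label{collatz}
From a register machine $M$ one can compute a Collatz map $g$ and a number $N$ such that $M$ halts if and only if the orbit of $N$ contains $0$.
\end{lem}

\begin{proof}
Choose distinct primes, a prime $q_i$ for each instruction $I_i$ and a prime $\ell_j$ for each register $R_j$, and let $d$ be their product. Code the configuration with current instruction $I_i$ and register contents $u_j$ by the positive integer $q_i\prod_j\ell_j^{u_j}$. If $0\leq r<d$ is divisible by exactly one $q_i$, put
\[
\lambda_r=
\begin{cases}
q_{i'}\ell_j/q_i&\text{if $I_i$ has type (i),}\\
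q_{i'}/(q_i\ell_j)&\text{if $I_i$ has type (ii) and $\ell_j\mid r$,}\\
q_{i''}/q_i&\text{if $I_i$ has type (ii) and $\ell_j\nmid r$,}
\end{cases}
\]
where $j,i',i''$ are the indices occurring in $I_i$. In all other cases put $\lambda_r=0$. Both $\lambda_rd$ and $\lambda_rr$ belong to $\N$, so $g(dm+r)=\lambda_r\cdot(dm+r)$ is a Collatz map. It sends the code of a halting configuration to $0$, and the code of any other configuration to the code of the next one. Take $N=q_1$.
\end{proof}

\section{Proof of the main Theorem}

\subsection{Totally ramified extensions}
Given a register machine $M$, take $g$ and $N$ from Lemma \ref{collatz}. Let $\theta_M$ be the sentence stating that there is an $x$ with $v(x)\geq0$ such that
\begin{gather}
\lnot\Out(x,N),\label{start}\\
\forall m\in\mathbf\Gamma\ \bigwedge_{r=0}^{d-1}\lnot\big(\In(x,dm+r)\land\Out(x,a_rm+b_r)\big),\label{step}\\
\lnot\In(x,0).\label{stop}
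\end{gather}
The existential formulas $\In$ and $\Out$ occur only negatively, so $\theta_M$ has an $\exists\forall$ prenex form. Note that $\In(x,dm+r)$ forces $m\in\N$. Thus \eqref{step} says that no $n\in\N$ satisfies both $\In(x,n)$ and $\Out(x,g(n))$.

\begin{prop}\label{totram}
Let $K/\Q_p$ be totally ramified of degree $e$, with any cross-section.
\begin{enumerate}
\item[$(a)$] If $M$ never halts, then $K\models\theta_M$.
\item[$(b)$] If $M$ halts and $e$ is large enough in terms of $M$, then $K\models\lnot\theta_M$.
\end{enumerate}
\end{prop}

\begin{proof}
$(a)$ Let $S$ be the orbit of $N$ and let $x=\sum_{n\in S}\pi^n\in\Oo_K$. By Corollary \ref{digits}, $\In(x,n)$ implies $n\in S$, and $\Out(x,n)$ implies $n\notin S$. Conditions \eqref{start}, \eqref{step} and \eqref{stop} now follow from $N\in S$, $g(S)\subseteq S$ and $0\notin S$ respectively.

$(b)$ Write $n_j=g^j(N)$, choose $h$ with $n_h=0$, and assume that $e>\max\{n_0,\dots,n_h\}$. Suppose that $x$ witnesses $\theta_M$. By Corollary \ref{digits}, for each $j\leq h$ one of $\In(x,n_j)$ and $\Out(x,n_j)$ holds. So \eqref{start} gives $\In(x,n_0)$, and \eqref{step} gives $\In(x,n_1),\dots,\In(x,n_h)$ in turn. The last of these contradicts \eqref{stop}.
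\end{proof}

\subsection{Finite extensions}\label{finite}
We obtain Theorem \ref{main} in the following form.

\begin{Theo}\label{mainagain}
Equip each finite extension of $\Q_p$ with an arbitrary cross-section. From a register machine $M$ one can compute an $\exists\forall$-sentence $\phi_M$ of $\Lx$ for which the following are equivalent:
\begin{enumerate}
\item[$(a)$] $M$ never halts.
\item[$(b)$] $\phi_M$ holds in all finite extensions of $\Q_p$.
\item[$(c)$] $\phi_M$ holds in all but finitely many finite extensions of $\Q_p$.
\end{enumerate}
Consequently, the theory of this class, its asymptotic theory and their $\exists\forall$-fragments are not recursively enumerable. In particular, they are undecidable.
\end{Theo}

\begin{proof}
Let $\theta_M(\gamma)$ be the result of replacing the constant of Convention \ref{one} by a new variable $\gamma$. Consider the $\Lx$-sentence
\[
\exists\alpha\in\mathbf k\ \exists\gamma\in\mathbf\Gamma\ \Big[\alpha^p\neq\alpha\ \lor\ \big(\gamma>0\land\forall\delta\in\mathbf\Gamma\,\lnot(0<\delta<\gamma)\land\theta_M(\gamma)\big)\Big].
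\]
Pulling out first $\exists x$ and then the universal quantifiers gives an $\exists\forall$-sentence $\phi_M$. If the residue field of $K$ is larger than $\F_p$, then $\phi_M$ holds in $K$. Otherwise $K$ is totally ramified, and $\phi_M$ is equivalent in $K$ to $\theta_M$.

Hence $(a)\Rightarrow(b)$ by Proposition \ref{totram}$(a)$, while $(b)\Rightarrow(c)$ is trivial. If $M$ halts, then by Proposition \ref{totram}$(b)$ the sentence $\phi_M$ fails in $\Q_p(p^{1/e})$ for all large $e$. This proves $(c)\Rightarrow(a)$. The final assertions follow from Fact \ref{halting}.
\end{proof}

\section{Final remarks}

\subsection{Other families}
The proof of Theorem \ref{mainagain} applies to every class of finite extensions of $\Q_p$ that contains totally ramified fields of arbitrarily large degree. The role of ramification is visible in Corollary \ref{digits}: the index $e$ is the number of digits that our formulas can read.

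\subsection{Smaller languages and fragments}
The cross-section is used to move the $n$-th digit to position $0$, and the universal quantifier in \eqref{step} is used to check all steps of a computation at once. The argument therefore says nothing about the language of rings or about the existential $\Lx$-theory, both of which are left open in \cite{Kar}. It also bypasses, and does not reprove, the existential undecidability result for the rings $\F_p[t]/(t^n)$ obtained along the way in \S 4.1 \cite{Kar}.

\end{document}
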